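# On the Weakest Estimable Factors in Tensor Factor Models with Dependent Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak the factors of a Tucker tensor factor model can be when the noise has unknown dependence across modes and over time. Suppose $T$ tensors of size $d_1\times\cdots\times d_K$ are observed. Put $d=\prod_kd_k$ and $n=\max(d_1,\dots,d_K,T)$, and let $\lambda$ be the strength of the weakest factor. We assume only that the whole noise array is a $\sigma$-sub-Gaussian vector. A polynomial-time spectral estimator, built on partial transposition, then recovers the mode-$k$ loading space at the minimax rate $\sigma\sqrt{d_k/(T\lambda)}+\sigma^2n/(T\lambda)$ as soon as
$$\lambda\ge C\sigma^2\big(\sqrt{d/T}+n/T\big).$$
The second term of this threshold is necessary for any estimator. The first is the conjectured computational barrier for independent Gaussian noise. The estimator uses no model for the dependence, and the strongest factor may be arbitrarily stronger than the weakest. The same threshold holds, up to a squared logarithm, for linear processes with four moments.

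## 1 Introduction

Time series of matrices and higher order arrays arise routinely in economics, finance and transport. The Tucker factor model is a standard way to reduce their dimension (Wang et al., 2019; Chen et al., 2022; Chen and Fan, 2023). It adds one assumption to a factor model for the vectorised data, namely that the loading matrix is a Kronecker product. Cen and Lam (2025) propose a test of this assumption. Behind such a test lies the question of what the assumption buys when it is true. For pervasive factors it improves rates of convergence. For weak factors it can decide whether the loadings are estimable at all. We ask how weak the factors may be when the noise is dependent, as it has been allowed to be in approximate factor models since Chamberlain and Rothschild (1983).

The difficulty is visible in a matrix model with one factor,
$$Y_t=\sqrt\lambda\,f_t\,uv'+E_t\in\mathbb R^{d_1\times d_2},\qquad \|u\|=\|v\|=\mathbb Ef_t^2=1 .$$
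Let the columns of $E_t$ be independent with covariance $I+ww'$, for a unit vector $w\perp u$. The covariance of $\mathrm{vec}(E_t)$ has norm only 2, but
$$\mathbb E\,Y_tY_t'=\lambda uu'+d_2(I+ww').\tag{1.1}$$
Mode-wise principal component analysis (PCA) therefore finds $w$ instead of $u$ whenever $\lambda<d_2$, however large $T$ is. Vectorising removes this amplified bias, but then consistency needs $\lambda\gg d/T$. Iterative projection (Yu et al., 2022; Barigozzi et al., 2022) improves the accuracy of an informative initial estimate, so it leaves the problem of finding one. The sensitivity of mode-wise PCA to weak loadings is also noted by Hou et al. (2026).

The known ways around (1.1) each need more structure. If the noise entries are independent, the bias is diagonal and can be removed. The threshold $\lambda\asymp\sqrt{d/T}$ is then attainable (Hopkins et al., 2015; Zhang and Xia, 2018; Han et al., 2022). Han et al. (2024) allow cross-sectional dependence by using lagged autocovariances, which requires serially independent noise and serially correlated factors. Chen and Lam (2024) allow both kinds of dependence, and gain over mode-wise PCA when sums of fibres preserve the signal. Finally, PCA on a $p_1\times p_2$ unfolding of the stacked data tolerates any dependence when $T\lambda\gg\max(p_1,p_2)$. This reaches $\sqrt{d/T}$ only if the unfolding can be made square (Montanari and Richard, 2014).

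For a matrix factor model with $d_1=d_2=T=p$ and bounded noise level, the position is as follows.

| Noise | Method | Sufficient strength |
|---|---|---|
| Linear process, four moments | Mode-wise PCA, condition (R1) of Cen and Lam (2025) | $\lambda\gg p^{3/2}$ |
| Sub-Gaussian, any dependence | PCA on an unfolding | $\lambda\gg p$ |
| Independent Gaussian entries | Hopkins et al. (2015); Zhang and Xia (2018) | $\lambda\gg p^{1/2}$ |
| Sub-Gaussian, any dependence | This paper | $\lambda\gg p^{1/2}$ |
| Linear process, four moments | This paper | $\lambda\gg p^{1/2}\log^2p$ |

We make three contributions. First, we show that dependence does not raise the threshold $\sqrt{d/T}$, for any order $K$, any dimensions and any fixed ranks. Secondly, we find the minimax rate under unknown dependence and attain it in polynomial time above the threshold. Thirdly, we give a deterministic error bound for a new spectral algorithm, which holds for every noise array. To our knowledge no earlier estimator reaches this threshold under unknown serial and cross-sectional dependence.

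Several ingredients come from elsewhere. Partial transposition is the separability criterion of Peres (1996), and Aubrun (2012) studied its effect on Wishart matrices. Our norm is a relative of the degree-four sum-of-squares certificate of Hopkins et al. (2015), who also showed robustness to small perturbations of independent noise. d'Orsi et al. (2023) used the Gaussian complexity of such relaxations for tensor PCA with independent heavy-tailed noise. The idea of transferring a convex certificate from Gaussian to sub-Gaussian vectors by Talagrand's theorem is due to Diakonikolas et al. (2024). Our final refinement is the usual orthogonal iteration (De Lathauwer et al., 2000).

Section 2 sets out notation and partial transposition. Section 3 describes the model and the estimator, and Section 4 gives the assumptions and main results. All proofs are in the Appendix.

## 2 Notations and Partial Transposition

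### 2.1 Notations

Tensors are calligraphic, matrices are capitals, and $[m]=\{1,\dots,m\}$. We write $A'$ for the transpose, $A^\dagger$ for the pseudo-inverse and $s_i(A)$ for the $i$-th largest singular value. The spectral, Frobenius and nuclear norms are $\|A\|$, $\|A\|_F$ and $\|A\|_*$. For symmetric $A$, the matrix $A_+$ replaces negative eigenvalues by zero, and $\mathrm{clip}_\theta(A)$ moves each eigenvalue to the nearest point of $[-\theta,\theta]$. The *leading $h$-projection* of a matrix is the orthogonal projection onto its first $h$ left singular vectors, or the identity if it has fewer than $h$ rows.

The mode-$k$ unfolding of $\mathcal G$ is $G_{(k)}$, the mode-$k$ product is $\times_k$, and $\circ$ is the outer product. For a tensor of order $m$, let $\|\mathcal G\|_{\rm sp}=\max\langle\mathcal G,u_1\circ\cdots\circ u_m\rangle$ over unit vectors $u_j$. Expanding each $B_j$ by its singular value decomposition gives
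$$\|\mathcal G\times_1B_1\cdots\times_{m-1}B_{m-1}\|_F\le\|\mathcal G\|_{\rm sp}\prod_{j<m}\|B_j\|_F.\tag{2.1}$$

### 2.2 Introduction to partial transposition

Let $\mathcal G,\mathcal H\in\mathbb R^{a\times b\times c}$ have slices $G_\ell,H_\ell\in\mathbb R^{a\times b}$, $\ell\in[c]$. Define
$$S(\mathcal G,\mathcal H)=\sum_{\ell}\mathrm{vec}(G_\ell)\,\mathrm{vec}(H_\ell)',\qquad S(\mathcal G)=S(\mathcal G,\mathcal G).$$
Index the rows and columns of an $ab\times ab$ matrix $D$ by $[a]\times[b]$. Its *partial transpose* is
$$(D^\Gamma)_{(i,j),(k,l)}=D_{(i,l),(k,j)},$$
so that $(B\otimes A)^\Gamma=B'\otimes A$.

**Definition 1** (Partial transpose norm). For $\mathcal G\in\mathbb R^{a\times b\times c}$, let
$$\|\mathcal G\|_\Gamma^2=\min\{\|D^\Gamma\|:\ D=D',\ D\succeq S(\mathcal G)\}.$$

The point of this definition is that a bounded noise covariance is absorbed by the constraint $D\succeq S(\mathcal G)$, whatever its form. The sampling fluctuation becomes small after partial transposition, while a Kronecker product signal does not.

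**Some algebra.** The map $D\mapsto D^\Gamma$ is an involution, preserves the Frobenius inner product, commutes with transposition and fixes $I$. Writing out the entries shows that, for $\Phi,\Psi\in\mathbb R^{a\times b}$,
$$\mathrm{vec}(\Phi)'\,S(\mathcal G,\mathcal H)^\Gamma\,\mathrm{vec}(\Psi)=\sum_\ell\langle G_\ell,\Phi H_\ell'\Psi\rangle .\tag{2.2}$$

A *product projection* is a matrix $\Pi=\Pi_2\otimes\Pi_1$, where $\Pi_1,\Pi_2$ are orthogonal projections of $\mathbb R^a,\mathbb R^b$. It satisfies $(\Pi D\Pi)^\Gamma=\Pi D^\Gamma\Pi$. We write $\Pi\mathcal G=\mathcal G\times_1\Pi_1\times_2\Pi_2$.

Let $\Pi^{[h]}(\mathcal G)$ be the product projection in which $\Pi_i$ is the leading $h$-projection of $G_{(i)}$. Let $\mathbb T_h$ be the set of three-way arrays whose mode-1 and mode-2 unfoldings have rank at most $h$. An $ab\times ab$ matrix is identified with the $a\times b\times ab$ array whose vectorised slices are its columns.

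## 3 Factor Model and Estimating its Loading Spaces

### 3.1 Factor model and factor strength

For $t\in[T]$ we observe
$$\mathcal Y_t=\mathcal X_t+\mathcal E_t,\qquad\mathcal X_t=\mathcal F_t\times_1A_1\cdots\times_KA_K,\tag{3.1}$$
where $A_k\in\mathbb R^{d_k\times r_k}$ and $d_k\ge2$. The factors are treated as fixed. If they are random and independent of the noise, all statements hold conditionally on them.

Stacking over time gives tensors $\mathcal Y=\mathcal X+\mathcal E$ of order $K+1$, with $d_{K+1}=T$. Put
$$d=\prod_{k\le K}d_k,\qquad r=\prod_{k\le K}r_k,\qquad N=Td,\qquad n=\max_{k\le K+1}d_k .$$
The target is the orthogonal projection $P_k$ onto the column space of $A_k$.

**Definition 2** (Factor strength). For $k\in[K]$, let $\lambda_k$ be the $r_k$-th largest eigenvalue of $T^{-1}X_{(k)}X_{(k)}'$, and let $\lambda=\min_k\lambda_k$. We write $\mu_k=\sqrt{T\lambda_k}$ and $\mu=\sqrt{T\lambda}$.

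Pervasive factors have $\lambda\asymp d$. In the notation of Cen and Lam (2025), $\lambda_k$ is at least of order $d_k^{\delta_{k,r_k}}\prod_{j\ne k}d_j^{\delta_{j,1}}$ in probability; see the proof of their Lemma 4.

### 3.2 Constructing the estimator

**Step 1 (Reshape).** Let $j$ be the first index with $d_1\cdots d_j>\sqrt N$. Merge the $K+1$ modes into three groups: those before $j$, mode $j$, and those after $j$. An empty group has size one. The first and last groups have size at most $\sqrt N$. After ordering the groups, their sizes satisfy
$$a\le b\le c\le\max(\sqrt N,n),\qquad abc=N .\tag{3.2}$$

Write $\bar{\mathcal Y},\bar{\mathcal X},\bar{\mathcal E}$ for the reshaped arrays. The unfolding of $\mathcal X$ along a group that does not contain time has rank at most $r$. For a group that contains time, the same bound applies to its complement. Hence $\bar{\mathcal X}\in\mathbb T_r$.

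**Step 2 (Pilot estimator).** Take integers $\rho\ge r$ and $M\ge1$. Set $\gamma=(100\rho)^{-3}$, $e_m=2^{1-m}\|\mathcal Y\|_F$ and $\mathcal Z_0=0$. For $m=0,\dots,M-1$, do the following.

1. Put $\mathcal R=\bar{\mathcal Y}-\mathcal Z_m$, $S=S(\mathcal R)$ and $\theta=\gamma e_m^2$.
2. Starting from $D_0=0$, perform $ab$ iterations of
$$D_{j+1}=\Big\{\mathrm{clip}_\theta\big([D_j+(S-D_j)_+]^\Gamma\big)\Big\}^\Gamma,\tag{3.3}$$
and put $Q=(S-D_{ab})_+$.
3. Put $\mathcal V=\mathcal Z_m+\Pi^{[2\rho]}(Q)\,\mathcal R$ and $\mathcal Z^\ast=\Pi^{[\rho]}(\mathcal V)\,\mathcal V$.
4. If $\|\mathcal Z^\ast-\mathcal Z_m\|_F\le2e_m$, set $\mathcal Z_{m+1}=\mathcal Z^\ast$. Otherwise set $\mathcal Z_{m+1}=\mathcal Z_m$.

The pilot estimator $\widetilde{\mathcal X}$ is $\mathcal Z_M$, returned to the original shape.

**Step 3 (Iterative projection).** Let $\widehat P_k^{(0)}$ be the leading $r_k$-projection of $\widetilde X_{(k)}$. Let $\widehat P_k^{(m+1)}$ be the leading $r_k$-projection of the mode-$k$ unfolding of $\mathcal Y\times_{j\in[K]\setminus\{k\}}\widehat P_j^{(m)}$. The final estimators are $\widehat P_k=\widehat P_k^{(M)}$ and $\widehat{\mathcal X}=\mathcal Y\times_{k\in[K]}\widehat P_k$.

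Iteration (3.3) alternates the Frobenius projections onto $\{D:D\succeq S\}$ and onto
$$\mathbb B_\theta=\{D=D':\|D^\Gamma\|\le\theta\}.$$
These sets intersect if $\mathcal R$ is pure noise and $\theta$ is above the noise level. A remaining factor pushes them apart, and the gap $Q$ estimates its Gram matrix.

Repeating this on residuals removes the effect of unequal factor strengths. The acceptance rule in item 4 makes it harmless to continue below the noise level, which therefore need not be known.

**Theorem 1** (Deterministic guarantee). *For every noise array $\mathcal E$, every $\rho\ge r$ and every $M\ge1$,*
$$\|\widetilde{\mathcal X}-\mathcal X\|_F\le\max\big\{15(100\rho)^3\,\|\bar{\mathcal E}\|_\Gamma,\ \ 2^{1-M}\|\mathcal Y\|_F\big\}.$$

**Remark 1.** We count an eigendecomposition of a $p\times p$ matrix as $O(p^3)$ operations. Since $ab\le N^{2/3}$, the whole procedure takes $O(MN^{8/3})$ operations. Neither this exponent nor the numerical constants have been optimised, and we make no claim about finite-sample performance.

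## 4 Assumptions and Theoretical Results

### 4.1 Assumptions

Each result uses one of the following two conditions.

**(N1)** (Sub-Gaussian noise) *For every fixed tensor $\mathcal W$, we have $\mathbb E\exp\langle\mathcal E,\mathcal W\rangle\le\exp(\sigma^2\|\mathcal W\|_F^2/2)$.*

**(N2)** (Linear noise with four moments) *We have $\mathcal E=\sum_{i\ge1}z_i\mathcal B_i$. The $z_i$ are independent with mean 0, variance 1 and $\mathbb Ez_i^4\le\kappa$. The $\mathcal B_i$ are fixed tensors with $\sum_i\langle\mathcal B_i,\mathcal W\rangle^2\le\sigma^2\|\mathcal W\|_F^2$ for all $\mathcal W$.*

Condition (N1) covers every centred Gaussian array with covariance at most $\sigma^2I$, and hence every stationary Gaussian noise with bounded spectral density matrix. It also covers conditionally sub-Gaussian martingale differences. It requires no stationarity, mixing, sparsity or separability.

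The inequality in (N2) says that the covariance of the stacked noise is at most $\sigma^2I$. Assumptions (E1) and (E2) of Cen and Lam (2025) imply (N2) with $\sigma=O(1)$, because their filters are absolutely summable, their standard deviations are bounded, and their noise loading matrices have bounded norm.

**Remark 2.** A covariance bound alone cannot suffice. If $x_1,\dots,x_{K+1}$ are independent uniform unit vectors, then $\sigma\sqrt N\,x_1\circ\cdots\circ x_{K+1}$ has covariance $\sigma^2I$. Yet it is itself a pervasive common component.

From now on $C$ and $C_0$ depend only on $K$ and $r$, and also on $\kappa$ under (N2). The value of $C$ may change from line to line.

### 4.2 Main results

We first bound the quantity that appears in Theorem 1.

**Theorem 2** (Size of the noise). *Under (N1), with probability at least $1-e^{-2n}$,*
$$\|\bar{\mathcal E}\|_\Gamma\le C\sigma\big(N^{1/4}+n^{1/2}\big).$$
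*Under (N2), $\ \mathbb E\|\bar{\mathcal E}\|_\Gamma^2\le C\sigma^2(N^{1/2}\log^2N+n)$.*

**Theorem 3** (Main theorem). *Take $\rho=r$ and any integer $M\ge\max\{1,\log_2(\|\mathcal Y\|_F/\sigma)\}$.*

*(a) Let (N1) hold, and suppose that*
$$\lambda\ge C_0\,\sigma^2\Big(\sqrt{\frac dT}+\frac nT\Big).\tag{4.1}$$
*Then for each $k\in[K]$, with probability at least $1-e^{-d_k}$,*
$$\|\widehat P_k-P_k\|\le C\bigg(\sigma\sqrt{\frac{d_k}{T\lambda_k}}+\frac{\sigma^2n}{T\sqrt{\lambda_k\lambda}}\bigg).\tag{4.2}$$
*Moreover, with probability at least $1-e^{-n}$, we have $\|\widehat{\mathcal X}-\mathcal X\|_F^2\le C\sigma^2n$ and, for all $k\in[K]$,*
$$\big\|(I-P_k)\big(\widehat P_k-E_{(k)}X_{(k)}^\dagger\big)\big\|\le\frac{C\sigma^2n}{T\sqrt{\lambda_k\lambda}}.\tag{4.3}$$

*(b) Let (N2) hold along a sequence of models with $\lambda/\{\sigma^2(\sqrt{d/T}+n/T)\log^2N\}\to\infty$. Then*
$$\max_k\|\widehat P_k-P_k\|=O_P\bigg(\sigma\sqrt{\frac{\max_{k\le K}d_k}{T\lambda}}+\frac{\sigma^2n\log^2n}{T\lambda}\bigg)=o_P(1).$$

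*(c) Suppose the pilot is replaced by an exact least squares fit of (3.1), with no restriction on computing time. Then the conclusions of (a) hold under (N1) and $\lambda\ge C_0\sigma^2n/T$.*

The noise level enters the procedure only through the number of iterations, so a crude lower guess for $\sigma$ is enough. No upper bound on the strong factors is needed.

To compare exponents, let $K\ge2$, $d_k=p$, $T=p^\beta$ with $\beta>0$, and $\lambda=d^\delta$. Under the noise assumptions of Cen and Lam (2025), Theorem 3(b) gives consistency for
$$\delta>\max\Big\{0,\ \frac12-\frac{\beta}{2K}\Big\},$$
whereas their condition (R1) requires $\delta>1-1/(2K)$.

The next theorem shows that (4.2) cannot be improved, even for Gaussian noise and a single factor.

**Theorem 4** (Minimax lower bound). *Let $\mathbb M$ be the set of models (3.1) with $r=1$, $\lambda\ge\lambda_0$ and centred Gaussian noise of covariance at most $\sigma^2I$. There is an absolute constant $c_0>0$ such that, for every $k\in[K]$ and every estimator $\widehat P$,*
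$$\sup_{\mathbb M}\ \mathbb P\bigg(\|\widehat P-P_k\|\ge c_0\min\Big\{1,\ \sigma\sqrt{\frac{d_k}{T\lambda_0}}+\frac{\sigma^2n}{T\lambda_0}\Big\}\bigg)\ge\frac17 .$$

The other term in (4.1) is computational and is already present for white noise. The evidence for this is standard (Zhang and Xia, 2018; Kunisky et al., 2019; Han et al., 2024). We record it for unequal dimensions.

**Proposition 1.** *Under $\mathbb P_0$, let $\mathcal Y$ have independent $N(0,1)$ entries. Under $\mathbb P_\lambda$, add $\sqrt{T\lambda}\,u_1\circ\cdots\circ u_{K+1}$, where the $u_k$ are independent and uniform on $\{\pm d_k^{-1/2}\}^{d_k}$.*

*(a) If $\lambda^2\le d/(2Tq^{K-1})$, then every polynomial $f$ of degree at most $q$ satisfies $(\mathbb E_\lambda f)^2\le2\,\mathbb E_0f^2$.*

*(b) Suppose $\lambda\sqrt T\to\infty$, and that an algorithm returns rank-one projections with $\max_k\|\widehat P_k-P_k\|\le1/2$ with $\mathbb P_\lambda$-probability tending to one. Then one call to it, and polynomially many further operations, test $\mathbb P_0$ against $\mathbb P_{2\lambda}$ with vanishing errors.*

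These results describe three regimes under (N1).

| Strength $\lambda/\sigma^2$ | Conclusion |
|---|---|
| $O(n/T)$ | No estimator is uniformly consistent. |
| Between $n/T$ and $\sqrt{d/T}$ | The minimax rate is attainable, but an efficient estimator would break the tensor PCA barrier. |
| Above $C_0(\sqrt{d/T}+n/T)$ | The minimax rate is attained in polynomial time. |

The hardness of tensor PCA is a conjecture, and Proposition 1 is evidence for it rather than a proof. The other conclusions are unconditional.

The pilot also determines the ranks and tests the Kronecker product structure when a value of $\sigma$ is known. For the test, let $\mathcal A\subseteq[K]$. Suppose only that (3.1) holds after the modes in $\mathcal A$ are merged, with a loading matrix $A_V$ having $r_V$ columns on the merged mode. Define
$$\Delta(\mathcal X)^2=\min_\pi\sum_{k\in\mathcal A}\sum_{i>\pi_k}s_i(X_{(k)})^2,$$
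where $\pi$ ranges over positive integers with $\prod_{k\in\mathcal A}\pi_k=r_V$. If $A_V$ is a Kronecker product over $\mathcal A$, then $\Delta(\mathcal X)=0$.

**Corollary 1.** *Assume (N1), take $M$ as in Theorem 3, and put $\bar\tau=C_\rho\sigma(N^{1/4}+n^{1/2})$ for a large constant $C_\rho$ depending only on $\rho\ge r$.*

*(a) If $\mu>2\bar\tau$, then with probability at least $1-e^{-2n}$ each $\widetilde X_{(k)}$ has exactly $r_k$ singular values above $\bar\tau$.*

*(b) Compute $\widetilde{\mathcal X}$, $r$ and $n$ from the merged model, and reject the Kronecker product structure when $\Delta(\widetilde{\mathcal X})>\sqrt K\bar\tau$. This test has level at most $e^{-2n}$ for all factor strengths. Its power is at least $1-e^{-2n}$ when $\Delta(\mathcal X)>2\sqrt K\bar\tau$.*

## Appendix: Proof of theorems and lemmas

**Summary of the proofs.** Lemmas 1 to 4 are deterministic, and show that each round of the pilot halves its error bound until the noise level is reached. Lemma 5 analyses one projection step. Lemma 6 collects the probability tools for Theorem 2. Throughout,
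$$\tau=\|\bar{\mathcal E}\|_\Gamma,\qquad\eta=\|\mathcal E\|_{\rm sp}.$$
Rank-one tensors stay rank-one when modes are merged, so Lemma 1 gives $\eta\le\|\bar{\mathcal E}\|_{\rm sp}\le\tau$.

### A.1 Lemmas and proofs

**Lemma 1.** *(i) $\|S(\mathcal G,\mathcal H)^\Gamma\|\le\|\mathcal G\|_F\|\mathcal H\|_{\rm sp}$. (ii) $\|\cdot\|_\Gamma$ is a norm, and $\|\mathcal G\|_{\rm sp}\le\|\mathcal G\|_\Gamma\le\|\mathcal G\|_F$.*

*Proof.* By (2.1),
$$\sum_\ell\|\Phi H_\ell'\Psi\|_F^2\le\|\mathcal H\|_{\rm sp}^2\|\Phi\|_F^2\|\Psi\|_F^2 .\tag{A.1}$$
Part (i) follows from (2.2) and the Cauchy–Schwarz inequality.

For (ii), the minimum in Definition 1 is attained because the objective is coercive. If $x=v\otimes u$ is a unit vector, then $(xx')^\Gamma=xx'$. So for feasible $D$,
$$x'S(\mathcal G)x\le x'Dx=x'D^\Gamma x\le\|D^\Gamma\|.$$
Maximising over $x$ gives the lower bound. The choice $D=S(\mathcal G)$ and part (i) give the upper bound.

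Homogeneity is clear. For $t>0$ we have $S(\mathcal G+\mathcal H)\preceq(1+t)S(\mathcal G)+(1+1/t)S(\mathcal H)$. Hence
$$\|\mathcal G+\mathcal H\|_\Gamma^2\le(1+t)\|\mathcal G\|_\Gamma^2+(1+1/t)\|\mathcal H\|_\Gamma^2,$$
and optimising over $t$ gives the triangle inequality. ∎

**Lemma 2.** *Let $\mathcal H\in\mathbb T_h$ and $\Pi=\Pi^{[h]}(\mathcal G)$. Then both $\|\mathcal H-\Pi\mathcal G\|_F$ and $\|\mathcal H-\Pi\mathcal H\|_F$ are at most $3\|\mathcal G-\mathcal H\|_F$.*

*Proof.* By the Eckart–Young theorem, $\|\mathcal G\times_i(I-\Pi_i)\|_F\le\|\mathcal G-\mathcal H\|_F$ for $i=1,2$. Hence $\|\mathcal G-\Pi\mathcal G\|_F\le2\|\mathcal G-\mathcal H\|_F$. Both claims follow by the triangle inequality. ∎

**Lemma 3** (The gap estimates the signal). *Let $S=S(\mathcal H+\bar{\mathcal E})$, $L=S(\mathcal H)$ and $\theta\ge\tau^2+2\tau\|\mathcal H\|_F$. Then the matrix $Q$ obtained from (3.3) satisfies*
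$$\|Q-L\|_F^2\le\theta^2+4\theta\|L^\Gamma\|_* .$$

*Proof.* Write $S=L+W+S(\bar{\mathcal E})$, where $W=S(\mathcal H,\bar{\mathcal E})+S(\mathcal H,\bar{\mathcal E})'$. Lemma 1 gives $\|W^\Gamma\|\le2\tau\|\mathcal H\|_F$. Let $D_E$ attain the minimum that defines $\tau^2$. Then $D^*=W+D_E$ lies in $\mathbb B_\theta$, and $D^*+L\succeq S$.

The function $f(D)=\frac12\|(S-D)_+\|_F^2$ is half the squared distance from $D$ to the convex set $\{D\succeq S\}$. It is therefore convex, and its gradient $-(S-D)_+$ is 1-Lipschitz. Also $f(D^*)\le\frac12\|L\|_F^2$.

Iteration (3.3) is projected gradient descent for $f$ on $\mathbb B_\theta$ with unit step. For a minimiser $D^\circ$ of $f$ on $\mathbb B_\theta$, the standard bound is $f(D_j)\le f(D^\circ)+\|D_0-D^\circ\|_F^2/(2j)$ (Beck, 2017, Theorem 10.21). Since $\|D^\circ\|_F^2\le ab\,\theta^2$, taking $j=ab$ gives
$$\|Q\|_F^2\le\|L\|_F^2+\theta^2 .$$

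Next, $Q\succeq S-D_{ab}$, and both $L$ and $S(\bar{\mathcal E})$ are positive semi-definite. Therefore
$$\langle Q,L\rangle\ge\|L\|_F^2+\langle(W-D_{ab})^\Gamma,L^\Gamma\rangle\ge\|L\|_F^2-2\theta\|L^\Gamma\|_* .$$
Expanding $\|Q-L\|_F^2$ and inserting the last two displays proves the lemma. ∎

**Lemma 4** (One round). *If $\|\mathcal Z_m-\bar{\mathcal X}\|_F\le e_m$ and $\tau\le\gamma e_m/3$, then $\|\mathcal Z_{m+1}-\bar{\mathcal X}\|_F\le e_{m+1}$.*

*Proof.* Put $e=e_m$, $h=2\rho$, $\mathcal H=\bar{\mathcal X}-\mathcal Z_m$ and $L=S(\mathcal H)$. Every iterate lies in $\mathbb T_\rho$, so $\mathcal H\in\mathbb T_h$.

Thus $L=\Pi_0L\Pi_0$ for a product projection $\Pi_0$ whose two factors have rank at most $h$, and the same identity holds for $L^\Gamma$. It follows that $L\in\mathbb T_h$, that $L$ and $L^\Gamma$ have rank at most $h^2$, and that
$$\|L^\Gamma\|_*\le h\|L\|_F\le he^2 .$$

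Since $\tau^2+2\tau e\le\gamma e^2=\theta$, Lemma 3 applies and gives
$$\|Q-L\|_F^2\le(\gamma^2+4\gamma h)e^4\le5\gamma he^4 .$$
Let $\Pi=\Pi^{[h]}(Q)$. By Lemma 2,
$$\|\mathcal H-\Pi\mathcal H\|_F^2=\mathrm{tr}\{(I-\Pi)L\}\le h\|(I-\Pi)L\|_F\le3h\|Q-L\|_F\le(45\gamma h^3)^{1/2}e^2 .$$
Here $45\gamma h^3=3.6\times10^{-4}<7^{-4}$, so $\|\mathcal H-\Pi\mathcal H\|_F\le e/7$. By (2.1), $\|\Pi\bar{\mathcal E}\|_F\le h\tau\le e/42$.

Now $\mathcal V-\bar{\mathcal X}=\Pi\bar{\mathcal E}-(\mathcal H-\Pi\mathcal H)$, so $\|\mathcal V-\bar{\mathcal X}\|_F\le e/6$. Lemma 2 gives $\|\mathcal Z^\ast-\bar{\mathcal X}\|_F\le e/2$. Hence $\|\mathcal Z^\ast-\mathcal Z_m\|_F\le3e/2$, and the candidate is accepted. ∎

For the next lemma let $X_{(k)}=U_k\Lambda_kV_k'$ be a compact singular value decomposition. Let $\Pi_{\text{-}k}$ be the Kronecker product of $I_T$ and the $P_j$ with $j\in[K]\setminus\{k\}$, in the order of the unfolding. Define
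$$\xi_k=\|E_{(k)}V_k\|,\qquad\zeta_k=\|E_{(k)}\Pi_{\text{-}k}\| .$$
Since $V_k=\Pi_{\text{-}k}V_k$, inequality (2.1) gives $\xi_k\le\zeta_k\le\sqrt r\,\eta$.

**Lemma 5** (One projection step). *Suppose $\sqrt r\,\eta\le\mu/5$ and $\epsilon:=\max_j\|\widehat P_j^{(m)}-P_j\|\le1/(2K)$. Then $\widehat P=\widehat P_k^{(m+1)}$ satisfies*
$$\big\|(I-P_k)(\widehat P-E_{(k)}X_{(k)}^\dagger)\big\|\le C\Big(\frac{\zeta_k^2}{\mu_k^2}+\frac{\epsilon\eta}{\mu_k}\Big),\qquad\|(I-\widehat P)X_{(k)}\|\le C\eta .$$

*Proof.* Drop the index $k$ from matrices and write $\Pi=\Pi_{\text{-}k}$. Let $\widehat\Pi$ be the same Kronecker product formed from the $\widehat P_j^{(m)}$. Telescoping over the modes and using (2.1),
$$\|\widehat\Pi-\Pi\|\le(K-1)\epsilon\le\tfrac12,\qquad\|E(\widehat\Pi-\Pi)\|\le C\epsilon\eta .$$

Put $B=X\widehat\Pi$, $W=E\widehat\Pi$ and $Z=B+W$. Then $\widehat P$ is the leading $r_k$-projection of $Z$, and
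$$\|W\|\le\min\{\sqrt r\,\eta,\ \zeta_k+C\epsilon\eta\}.$$

The matrix $G=V'\widehat\Pi V$ satisfies $\|G-I\|\le(K-1)\epsilon\le1/2$, and $BB'=U\Lambda G\Lambda U'$. Hence $B$ has rank $r_k$, with
$$XX'\preceq2BB',\qquad s_{r_k}(B)\ge\mu_k/\sqrt2,\qquad B^\dagger=\widehat\Pi VG^{-1}\Lambda^{-1}U' .$$
Consequently
$$WB^\dagger-EX^\dagger=\big\{E(\widehat\Pi-\Pi)VG^{-1}+EV(G^{-1}-I)\big\}\Lambda^{-1}U',$$
which has norm at most $C\epsilon\eta/\mu_k$.

Let $Z_0=\widehat PZ$. By Weyl's inequality, $\|Z_0-B\|\le2\|W\|$ and $s_{r_k}(Z_0)\ge\mu_k/2$. For matrices of equal rank, Wedin (1973) gives $\|Z_0^\dagger-B^\dagger\|\le2\|Z_0^\dagger\|\|B^\dagger\|\|Z_0-B\|$. This is at most $C\|W\|/\mu_k^2$.

Since $\widehat P=ZZ_0^\dagger$ and $(I-P)B=0$, we have $(I-P)\widehat P=(I-P)WZ_0^\dagger$. The left side of the first claim is therefore at most $C(\|W\|^2/\mu_k^2+\epsilon\eta/\mu_k)$. The bound on $\|W\|$ and the inequality $\epsilon\eta\le\mu_k$ give the first claim.

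For the second, $\|(I-\widehat P)B\|\le s_{r_k+1}(Z)+\|W\|\le2\|W\|$. Now use $XX'\preceq2BB'$. ∎

**Lemma 6** (Probability tools). *Let $u\ge0$.*

*(i) If a tensor of order $m$ satisfies (N1) and has all dimensions at most $p$, then its spectral norm is at most $C_m\sigma(\sqrt p+u)$ with probability at least $1-e^{-u^2}$.*

*(ii) Let $\mathcal E$ satisfy (N1), let $\mathcal G$ be standard Gaussian, and let $\mathbb D$ be a symmetric subset of the Frobenius unit ball. With probability at least $1-2e^{-u^2}$,*
$$\sup_{\mathcal W\in\mathbb D}\langle\mathcal E,\mathcal W\rangle\le C\sigma\Big(\mathbb E\sup_{\mathcal W\in\mathbb D}\langle\mathcal G,\mathcal W\rangle+u\Big).$$

*(iii) Let $Z=\sum_iZ_i$ be a finite sum of independent centred $p\times q$ matrices, and let $v=\max(\|\mathbb EZZ'\|,\|\mathbb EZ'Z\|)$. Then*
$$\mathbb E\|Z\|^2\le C\Big\{v\log(p+q)+\mathbb E\max_i\|Z_i\|^2\,\log^2(p+q)\Big\}.$$

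*(iv) If a $p\times q$ matrix $Z$ satisfies (N2), then $\mathbb E\|Z\|^2\le C\sigma^2(p+q)\log^2(p+q)$.*

*Proof.* For (i), take a $1/(2m)$-net of each unit sphere, with at most $(1+4m)^p$ points. The spectral norm is at most twice the maximum over the product of the nets. A union bound finishes the proof.

Part (ii) is the comparison theorem of Talagrand (1987); see Vershynin (2018, Theorems 8.5.5 and 8.6.1). Part (iii) is Theorem I of Tropp (2016).

For (iv), take $\sigma=1$ and write $Z=\sum_iz_iB_i$. Partial sums satisfy (N2) and converge in mean square, so we may assume that the sum is finite. The inequality in (N2) gives $\|B_i\|_F\le1$, $\sum_i\|B_i\|_F^2\le pq$ and $v\le\max(p,q)$. Also
$$\mathbb E\max_iz_i^2\|B_i\|_F^2\le\Big(\kappa\sum_i\|B_i\|_F^4\Big)^{1/2}\le\sqrt{\kappa pq}.\tag{A.2}$$
Now apply (iii). ∎

### A.2 Proof of theorems

**Proof of Theorem 1.** The acceptance rule always ensures $\|\mathcal Z_{m+1}-\mathcal Z_m\|_F\le2e_m$.

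Suppose first that $\|\mathcal X\|_F\le e_0$. Let $m^*$ be the first $m$ with $e_m<3\tau/\gamma$, or infinity if there is none. By Lemma 4 and induction, $\|\mathcal Z_m-\bar{\mathcal X}\|_F\le e_m$ for all $m\le m^*$. This proves the claim if $M\le m^*$. If $M>m^*$, the error is at most
$$e_{m^*}+\sum_{m\ge m^*}2e_m=5e_{m^*}\le15\tau/\gamma .$$

Suppose instead that $\|\mathcal X\|_F>e_0=2\|\mathcal Y\|_F$. Choose a product projection $\Pi$, with factors of rank at most $\rho$, that fixes $\bar{\mathcal X}$. Then $\bar{\mathcal X}=\Pi\bar{\mathcal Y}-\Pi\bar{\mathcal E}$, and (2.1) gives $\|\mathcal X\|_F\le\|\mathcal Y\|_F+\rho\tau$. Hence $e_0<\|\mathcal X\|_F\le2\rho\tau$. Since $\|\mathcal Z_M\|_F\le4e_0$, the error is at most $10\rho\tau$. ∎

**Proof of Theorem 2.** By scaling, take $\sigma=1$.

*White Gaussian noise.* Let $\mathcal G$ and $\mathcal G^*$ be independent standard Gaussian $a\times b\times c$ arrays. The arrays $\mathcal G_\pm=(\mathcal G\pm\mathcal G^*)/\sqrt2$ are again independent and standard, and
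$$S(\mathcal G)-S(\mathcal G^*)=S(\mathcal G_+,\mathcal G_-)+S(\mathcal G_+,\mathcal G_-)' .$$
Since $\mathbb ES(\mathcal G^*)=cI$, Jensen's inequality gives
$$\mathbb E\|\mathcal G\|_\Gamma^2\le\mathbb E\|S(\mathcal G)^\Gamma\|\le c+2\,\mathbb E\|S(\mathcal G_+,\mathcal G_-)^\Gamma\| .$$

Condition on $\mathcal G_-$. By (2.2) and (A.1), the bilinear form of the last matrix at any two unit vectors is centred Gaussian, with variance at most $\|\mathcal G_-\|_{\rm sp}^2$. Its norm is at most twice the maximum of this form over two $1/4$-nets, each with at most $9^{ab}$ points. Its conditional expected norm is thus at most $6\sqrt{ab}\,\|\mathcal G_-\|_{\rm sp}$.

As $c$ is the largest dimension, Lemma 6(i) gives $\mathbb E\|\mathcal G_-\|_{\rm sp}\le C\sqrt c$. With (3.2) we obtain
$$\mathbb E\|\mathcal G\|_\Gamma^2\le c+C\sqrt{abc}\le C(\sqrt N+n).$$

*Noise satisfying (N1).* By Lemma 1(ii), $\|\cdot\|_\Gamma$ is a norm dominated by the Frobenius norm. It is therefore the supremum of linear forms over its dual unit ball, which lies inside the Frobenius unit ball. Lemma 6(ii) with $u^2=3n$ proves the first claim.

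*Noise satisfying (N2).* As in Lemma 6(iv), assume that $\bar{\mathcal E}=\sum_iz_i\mathcal B_i$ is a finite sum. Put $x^2=\mathbb E\tau^2$, which is finite. Decompose $S(\bar{\mathcal E})=\mathbb ES(\bar{\mathcal E})+\Delta_1+\Delta_2$, where
$$\Delta_1=\sum_i(z_i^2-1)S(\mathcal B_i),\qquad\Delta_2=\sum_{i\ne j}z_iz_jS(\mathcal B_i,\mathcal B_j).$$

The covariance bound gives $\mathbb ES(\bar{\mathcal E})\preceq cI$. So $cI+\Delta_1+\Delta_2$ is feasible in Definition 1, and
$$\tau^2\le c+\|\Delta_1\|_F+\|\Delta_2^\Gamma\| .$$
By independence, $\mathbb E\|\Delta_1\|_F^2\le\kappa\sum_i\|\mathcal B_i\|_F^4\le\kappa N$.

Let $\mathcal E^*=\sum_iz_i^*\mathcal B_i$ be an independent copy of $\bar{\mathcal E}$, and put $Z=S(\bar{\mathcal E},\mathcal E^*)^\Gamma$. We claim that $\mathbb E\|\Delta_2^\Gamma\|\le4\,\mathbb E\|Z\|$, by the usual decoupling argument. Indeed, $\Delta_2$ is four times the average, over all index sets $J$, of its partial sums over $i\in J$, $j\notin J$. In such a partial sum the $z_j$ may be replaced by $z_j^*$ without changing the law. The result is a conditional expectation of $S(\bar{\mathcal E},\mathcal E^*)$, so Jensen's inequality proves the claim.

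Now condition on $\mathcal E^*$ and apply Lemma 6(iii) to $Z=\sum_iZ_i$, where $Z_i=z_iS(\mathcal B_i,\mathcal E^*)^\Gamma$. Lemma 1(i) and the calculation (A.2) give
$$\mathbb E\big[\max_i\|Z_i\|^2\mid\mathcal E^*\big]\le\sqrt{\kappa N}\,\|\mathcal E^*\|_{\rm sp}^2 .$$

For the variance, let $\|\Phi\|_F=1$ and let $\Psi$ run over the standard basis of $\mathbb R^{a\times b}$. By (2.2) and the covariance bound,
$$\mathbb E\big[\|Z'\mathrm{vec}(\Phi)\|^2\mid\mathcal E^*\big]\le\sum_\Psi\sum_\ell\|\Phi(E_\ell^*)'\Psi\|_F^2=b\sum_\ell\|\Phi(E^*_\ell)'\|_F^2\le b\|E^*_{(2)}\|^2 .$$
Exchanging the roles of $\Phi$ and $\Psi$ bounds the other variance by $a\|E^*_{(1)}\|^2$. By Lemma 6(iv) and $a^2\le b^2\le N$, the conditional variance parameter $v$ satisfies
$$\mathbb Ev\le C\{b(b+ac)+a(a+bc)\}\log^2N\le CN\log^2N .$$

Finally, $\mathbb E\|\mathcal E^*\|_{\rm sp}\le x$ by Lemma 1(ii). Collecting the bounds,
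$$x^2\le c+C\sqrt N\log^{3/2}N+Cx\,N^{1/4}\log N .$$
Solving this quadratic inequality and using (3.2) proves the second claim. ∎

**Proof of Theorem 3.** We begin with a deterministic argument. Suppose that, for a small $c_1>0$ depending only on $K$ and $r$,
$$\eta\le c_1\mu,\qquad\|\widetilde{\mathcal X}-\mathcal X\|_F\le\mu/(4K).\tag{A.3}$$
Put
$$\epsilon_m=\max_k\|\widehat P_k^{(m)}-P_k\|,\qquad\epsilon_*=\max_k\Big(\frac{\xi_k}{\mu_k}+\frac{\zeta_k^2}{\mu_k^2}\Big).$$
Then $\epsilon_*\le C\eta/\mu$.

Orthogonal projections of equal rank satisfy $\|\widehat P-P\|=\|(I-P)\widehat P\|=\|(I-\widehat P)P\|$. Therefore
$$\mu_k\|\widehat P_k^{(0)}-P_k\|\le\|(I-\widehat P_k^{(0)})X_{(k)}\|\le2\|\widetilde{\mathcal X}-\mathcal X\|_F,$$
and so $\epsilon_0\le1/(2K)$.

We have $\|E_{(k)}X_{(k)}^\dagger\|\le\xi_k/\mu_k$. If $c_1$ is small and $\epsilon_m\le1/(2K)$, Lemma 5 thus gives
$$\epsilon_{m+1}\le C\epsilon_*+\epsilon_m/2\le1/(2K).$$
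By induction, $\epsilon_m\le2C\epsilon_*+2^{-m}$ for every $m$.

Also, (2.1) gives $\mu\le\|\mathcal X\|_F\le\|\mathcal Y\|_F+\sqrt r\,\eta$, so $\mu\le2\|\mathcal Y\|_F$. The choice of $M$ then gives $2^{-M}\le2\sigma/\mu$. We conclude that
$$\max(\epsilon_{M-1},\epsilon_M)\le C(\epsilon_*+\sigma/\mu).\tag{A.4}$$

*Part (a).* By Theorem 2 and Lemma 6(i), with probability at least $1-2e^{-2n}$,
$$\tau\le C\sigma(N^{1/4}+\sqrt n),\qquad\eta\le C\sigma\sqrt n .$$
Condition (4.1) says that $\mu^2\ge C_0\sigma^2(\sqrt N+n)$, and the choice of $M$ gives $2^{1-M}\|\mathcal Y\|_F\le2\sigma$. For large $C_0$, Theorem 1 therefore implies (A.3).

By (A.4), $\epsilon_{M-1}\le C\sigma\sqrt n/\mu$. Lemma 5 applied to the last step gives (4.3). Its second inequality and (2.1) give
$$\|\widehat{\mathcal X}-\mathcal X\|_F\le\sum_k\|(I-\widehat P_k)X_{(k)}\|_F+\sqrt r\,\eta\le C\sigma\sqrt n .$$

The $d_k\times r_k$ matrix $E_{(k)}V_k$ satisfies (N1). By Lemma 6(i), $\xi_k\le C\sigma\sqrt{d_k}$ with probability at least $1-e^{-2d_k}$. Combining this with (4.3) proves (4.2), since $2e^{-2n}+e^{-2d_k}\le e^{-d_k}$.

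*Part (b).* Theorem 2 gives $\eta\le\tau=o_P(\mu)$. By Theorem 1, (A.3) holds with probability tending to one.

The covariance bound gives $\mathbb E\xi_k^2\le\sigma^2d_kr_k$. Next, $\zeta_k$ is the norm of the product of $E_{(k)}$ with a fixed orthonormal basis of the range of $\Pi_{\text{-}k}$. This product has $d_k$ rows and at most $Tr$ columns, and it satisfies (N2). Lemma 6(iv) gives $\mathbb E\zeta_k^2\le C\sigma^2n\log^2n$. The claim follows from (A.4).

*Part (c).* For the least squares fit, $\mathcal H=\widetilde{\mathcal X}-\mathcal X$ has mode-$k$ rank at most $2r_k$ for each $k\in[K]$. By optimality and (2.1),
$$\|\mathcal H\|_F^2\le2\langle\mathcal E,\mathcal H\rangle\le2\sqrt{2^Kr}\,\eta\,\|\mathcal H\|_F .$$
Hence (A.3) holds when $\eta\le C\sigma\sqrt n$ and $\mu^2\ge C_0\sigma^2n$. The rest is as in part (a). ∎

**Proof of Theorem 4.** Put $\mu_0=\sqrt{T\lambda_0}$. It suffices to prove the bound for each of the two terms separately.

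*The first term.* Take white noise of variance $\sigma^2$, and fix unit vectors in all modes other than $k$, including time. Let $m=d_k-1$ and $\epsilon=\min\{1/2,\sigma\sqrt m/(2\mu_0)\}$. Use amplitude $\mu_0$ and the mode-$k$ vector
$$u_\omega=\big(\sqrt{1-\epsilon^2},\ \epsilon\omega'/\sqrt m\big)',\qquad\omega\text{ uniform on }\{\pm1\}^m .$$

Flipping one sign moves the mean by at most $\sigma$. By Pinsker's inequality, the two laws are within total variation distance $1/2$. So the sign of $\widehat P_{i+1,1}$ differs from $\omega_i$ with probability at least $1/4$, for each $i$.

The number of wrong signs is at most $m$ and has mean at least $m/4$. It is therefore at least $m/8$ with probability at least $1/7$. Each wrong sign contributes at least $3\epsilon^2/(4m)$ to the squared norm of the first column of $\widehat P-P_k$. On this event $\|\widehat P-P_k\|^2\ge3\epsilon^2/32$.

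*The second term.* If $n=d_k$, the second term truncated at one is at most the first. Otherwise choose $j\in[K+1]\setminus\{k\}$ with $d_j=n$. Put $v=100\mu_0^2/n$ and $\epsilon=\min\{1,\sigma^2/(2v)\}$.

Choose unit vectors $u_0,u_1\in\mathbb R^{d_k}$ with $\|u_0u_0'-u_1u_1'\|=\epsilon$. Let $x_i\in\mathbb R^{N/n}$ be the Kronecker product of $u_i$ with fixed unit vectors in the modes other than $j$ and $k$.

Under hypothesis $i\in\{0,1\}$, draw $g\sim N(0,vI_n)$ and set $X_{(j)}=gx_i'$. Independently of $g$, let the rows of $E_{(j)}$ be independent centred Gaussian vectors with covariance
$$\Sigma_i=\frac{\sigma^2}2I+\frac v2\big(x_{1-i}x_{1-i}'-x_ix_i'\big).$$
The eigenvalues of $\Sigma_i$ lie in $[\sigma^2/4,3\sigma^2/4]$. The matrix $vx_ix_i'+\Sigma_i$ does not depend on $i$, so $\mathcal Y$ has the same law under both hypotheses. Under one of them, $\|\widehat P-u_iu_i'\|\ge\epsilon/2$ with probability at least $1/2$.

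Given $g$, the model lies in $\mathbb M$ unless $\|g\|<\mu_0$. This event has probability $\mathbb P(\chi_n^2<n/100)\le(e/100)^{n/2}<0.03$. So some model in $\mathbb M$ has error at least $\epsilon/2$ with probability at least $0.47$. ∎

**Proof of Proposition 1.** (a) For a signal in white Gaussian noise, the supremum of $(\mathbb E_\lambda f)^2/\mathbb E_0f^2$ over polynomials of degree at most $q$ equals $\sum_{j\le q}\mathbb E\langle\mathcal X,\mathcal X^*\rangle^j/j!$. Here $\mathcal X^*$ is an independent copy of the signal (Kunisky et al., 2019, Theorem 2.6).

The odd terms vanish, and $\mathbb E\langle u_k,u_k^*\rangle^{2m}\le(2m-1)!!/d_k^m$. For $2m\le q$ we have $\{(2m-1)!!\}^2\le(2m)!$ and $(2m-1)!!\le q^m$. The sum is thus at most
$$\sum_{m\ge0}\big(T^2\lambda^2q^{K-1}/N\big)^m\le2 .$$

(b) Draw a standard Gaussian tensor $\mathcal G$ and form $\mathcal Y_\pm=(\mathcal Y\pm\mathcal G)/\sqrt2$. These have independent white noises. Under $\mathbb P_{2\lambda}$ they share a signal of strength $\lambda$. Compute the $\widehat P_k$ from $\mathcal Y_+$.

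Given these projections and the signal, $\|\mathcal Y_-\times_{k\in[K]}\widehat P_k\|_F^2$ is chi-squared with $T$ degrees of freedom. Its non-centrality is zero under $\mathbb P_0$. Under $\mathbb P_{2\lambda}$ it is at least $(3/4)^KT\lambda$ with probability tending to one. Reject when the statistic exceeds $T+(3/4)^KT\lambda/2$. By Chebyshev's inequality, both errors vanish when $\lambda\sqrt T\to\infty$. ∎

**Proof of Corollary 1.** By Theorems 1 and 2, $\|\widetilde{\mathcal X}-\mathcal X\|_F\le\bar\tau$ with probability at least $1-e^{-2n}$. Part (a) follows from Weyl's inequality.

For (b), each quantity $\{\sum_{i>\pi_k}s_i(X_{(k)})^2\}^{1/2}$ is the Frobenius distance from $\mathcal X$ to a fixed set. Hence $\Delta$ is $\sqrt K$-Lipschitz, and $|\Delta(\widetilde{\mathcal X})-\Delta(\mathcal X)|\le\sqrt K\bar\tau$ on the same event. ∎
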